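\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem*{mainc}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Ar{\mathbb{R}}
\def\Cee{\mathbb{C}}
\def\WP{\mathbb{WP}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cY{\mathcal{Y}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\fu{\mathfrak{u}}
\def\git{/\!\!/}
\def\Aut{\operatorname{Aut}}
\def\Bun{\operatorname{Bun}}
\def\Spec{\operatorname{Spec}}

\title{Principal Bundles Over Elliptic Curves:\\
The Parabolic Construction via Monodromy}
\author{Claude}
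\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a complex elliptic curve $E$ and a simple algebraic group $G$ over $\Cee$
whose fundamental group is cyclic, with generator $c$. Write $\cM=\cM(G,c)$ for
the moduli space of semistable $G$-bundles on $E$ of topological type $c$.
Friedman and Morgan \cite{FM2} showed that $\cM$ can be constructed from the
deformations of a single unstable bundle. The purpose of this paper is to give a
short proof of their theorem, the same for every pair $(G,c)$.

Their construction starts from a maximal parabolic subgroup $P=LU$ and a
semistable $L$-bundle $\eta$ of negative degree such that $\eta\times_LG$ has type
$c$. The liftings of $\eta$ to a $P$-bundle form an affine space
$H^1(E;U(\eta))$, on which the central $\Cee^*$ of $L$ acts with positive weights.
Removing the origin and dividing by $\Cee^*$ gives a weighted projective space
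$\WP(\eta)$. One calls $\eta$ {\sl minimally unstable\/} if all unstable bundles
near $\eta\times_LG$ have the same Harder-Narasimhan type.

\begin{main}
Let $\eta$ be minimally unstable. Then every nonzero point of $H^1(E;U(\eta))$
defines a semistable $G$-bundle, and the resulting morphism
$\Psi\colon\WP(\eta)\to\cM(G,c)$ is an isomorphism.
\end{main}

The element $c$ acts on the extended Dynkin diagram of $G$. For an orbit $o$ of
vertices, let $g_o$ be the sum of the coroot integers along $o$, and let $n_0$ be
the greatest common divisor of the $g_o$.

\begin{mainc}
$\cM(G,c)$ is the weighted projective space with one weight $g_o/n_0$ for each
orbit $o$.
\end{mainc}

For simply connected $G$ the corollary goes back to Looijenga \cite{Loo} and to
Bernshtein and Shvartsman \cite{BS}. In \cite{FM2} the degree of $\Psi$ is found
by computing the top self-intersection of a determinant line bundle on both
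spaces. This requires the weights, obtained from circular symmetry and a
case-by-case analysis, and the volume of the space of flat connections. (The
minimally unstable bundles were also classified by Helmke and Slodowy \cite{HS}.)
Mohrdieck and Wendt \cite{MW} approach the corollary through characters of
holomorphic Kac-Moody groups and the Steinberg cross-sections of \cite{Br,Mo},
again with a case-by-case calculation. Davis \cite{Da} proves the theorem for
simply connected $G$, in families and in any characteristic, using a
compactification of the stack of Borel reductions by stable maps.

The proof given here computes no intersection numbers, does not need the weights,
and never identifies $P$ or $\eta$. Minimality forces $\eta$ to be stable. It
follows that $H^1(E;U(\eta))-\{0\}$ maps smoothly to the stack $\cB$ of all
$G$-bundles of type $c$, and that $\Psi$ is a finite cover of $\cM$. Pull this
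cover back to the stack. Smoothness, together with the irreducibility of each
S-equivalence class, shows that the pullback extends to an unramified cover of
$\cB$. But $\cB$ is the quotient of an affine space by the gauge group, and every
component of the gauge group contains an automorphism of any given flat bundle.
So the cover is trivial, and $\Psi$ has degree one. The weights are then read off
from the walls crossed by a line segment in the affine root arrangement.

The only results assumed are the general ones listed in \S\ref{facts} and textbook
facts; nothing is quoted from \cite{FM2}. Several ideas do come from earlier work.
Lemma~\ref{slice} is the induction of the appendix to \cite{FM2}, credited there
to Deligne and Babbitt-Varadarajan, written in coordinates. Proposition~\ref{KS}
shortens the duality argument of \cite[\S4.5]{FM2}. That section also observes
that $\Psi$ is an orbifold covering, but the observation is not used there to find
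the degree. The divisor in Proposition~\ref{finite} is that of
\cite[\S5.3]{FM2}. The description of S-equivalence classes by nilpotent cones is
known \cite{FM1,FGL}, as is the fundamental group of $\cB$ \cite{AB,BMP}. Finally,
the link between the weights and twisted Coxeter elements is found in
\cite{Br,Mo,MW} and originates with Slodowy, and the element $w$ used in
Section~4 is a straight element in the sense of He and Nie \cite{HN}.

The paper has four sections. Section~1 recalls the background and describes the
S-equivalence classes. Section~2 constructs $\Psi$ and shows that it is finite and
surjective. Section~3 proves the theorem, and Section~4 the corollary.

\section{Preliminaries}

\subsection{Notation}

Choose opposite Borel subgroups $B$, $B_-$ of $G$ meeting in the torus $T$. Let
$\Delta$ be the simple roots of $B$ and $W$ the Weyl group. Let $X$ be the
cocharacter lattice of $T$ and $\Lambda\subseteq X$ the coroot lattice, and put
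$V=X\otimes\Ar$. We identify $X/\Lambda=\pi_1(G)$ with a central subgroup of the
universal cover $\widetilde G$. For $\alpha\in\Delta$, let $\varpi_\alpha$ and
$\varpi_\alpha^\vee$ be the fundamental weight and coweight. Let
$P^\alpha\supseteq B$ and $P^\alpha_-\supseteq B_-$ be the maximal parabolic
subgroups whose common Levi factor $L^\alpha$ has simple roots
$\Delta-\{\alpha\}$.

We write $\fg(\xi)$, $U(\eta)$, and so on for associated bundles. Suppose that $Q$
is a parabolic subgroup with Levi factor $M\supseteq T$. The {\sl slope\/} of a
$Q$-bundle or $M$-bundle is the point $\mu\in V$, killed by the roots of $M$, such
that each character $\psi$ of $M$ defines a line bundle of degree $\psi(\mu)$.

By a {\sl flat\/} bundle we mean one defined by a homomorphism from
$\pi_1(E)=\Zee^2$ to a maximal compact subgroup of $G$. If $x,y\in\widetilde G$
lift its two holonomies, its type is $xyx^{-1}y^{-1}$.

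Let $\cB$ be the stack of $G$-bundles of type $c$ on $E$, and $\cB^{ss}$ its open
substack of semistable bundles. We pass freely between algebraic and holomorphic
bundles. In particular, a holomorphic family of bundles defines a map to the
analytic stack underlying $\cB$.

\subsection{General results}\label{facts}

The first five statements below are the genus one case of facts about arbitrary
curves and connected reductive groups. We use (A), (B) and (C) for Levi subgroups
as well as for $G$.

\begin{enumerate}
\item[(A)] {\it Deformation theory.} The stack $\cB$ is smooth and irreducible,
with tangent space $H^1(E;\fg(\xi))$ at $\xi$. A family over a smooth base whose
Kodaira-Spencer maps are surjective defines a smooth morphism to $\cB$. For $Q$
and $M$ as above, $\Bun_Q\to\Bun_M$ is smooth.

\item[(B)] {\it The Harder-Narasimhan stratification\/} \cite[\S10]{AB},
\cite[\S2]{FMAB}. Every $G$-bundle has a unique reduction to a parabolic subgroup
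$Q\supseteq B_-$ whose Levi bundle is semistable and whose slope $\mu$ is positive
on the roots of the unipotent radical of $Q$. We call $\mu$ the {\sl Atiyah-Bott
point}; it is zero exactly for semistable bundles. The bundles with a given $\mu$
form a locally closed substack of codimension $\sum_{\beta(\mu)>0}\beta(\mu)$, the
sum being over roots. This stratification is locally finite, so semistable
bundles are dense. The stratum of $\mu$ can meet the closure of the stratum of
$\mu'$ only if $\mu'\le\mu$, meaning that $\mu'$ is in the convex hull of $W\mu$.

\item[(C)] If the connected center acts by scalars on a representation, then the
vector bundle associated to a semistable bundle is semistable
\cite[Theorem 3.18]{RR}. The identity component of the automorphism group of a
stable bundle is the connected center of the structure group
\cite[Proposition 3.2]{Ra}.

\item[(D)] {\it The moduli space\/} \cite{GLSS,Ra,RS}. The space $\cM$ is a normal
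projective variety, and $\chi\colon\cB^{ss}\to\cM$ is a good quotient in the sense
of geometric invariant theory. In particular, over each open subset of $\cM$ it is
universal for morphisms to varieties. Each fiber of $\chi$ has one closed point,
to which all its points specialize. These closed points are the flat bundles. The
automorphism group of a flat bundle is the centralizer of its holonomy, and is
reductive.

\item[(E)] {\it Luna's slice theorem\/} \cite{Lu}, \cite{AHR}. Let $\zeta$ be
flat, $H=\Aut\zeta$ and $N=H^1(E;\fg(\zeta))$. Over an \'etale neighborhood of
$\chi(\zeta)$, the map $\chi$ agrees with the map $[N/H]\to N\git H$ over an
\'etale neighborhood of the image of $0$.

\item[(F)] The nilpotent cone of a reductive Lie algebra is irreducible. Its
codimension is the rank, which is also the dimension of the adjoint quotient
\cite{Ko}.

\item[(G)] {\it Purity of the branch locus\/} \cite[Exp.~X, \S3]{SGA}. A finite
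\'etale cover of a dense open subset of a smooth variety, unramified at the
generic point of each divisor in the complement, extends uniquely to a finite
\'etale cover of the variety. By uniqueness and descent from smooth charts, the
same holds for smooth stacks.
\end{enumerate}

\subsection{S-equivalence classes}

\begin{lemma}\label{fibers}
Every fiber of $\chi$ is irreducible, of codimension $\dim\cM$ in $\cB^{ss}$.
Moreover, $\dim\cM$ is the rank of $\Aut\zeta$ for any flat bundle $\zeta$ of type
$c$.
\end{lemma}

\begin{proof}
Use the notation of (E), and let $\fh=H^0(E;\fg(\zeta))$ be the Lie algebra of
$H$. Since $E$ has trivial canonical bundle, Serre duality gives
$N\cong\fh^*\cong\fh$ as $H$-modules. So the fiber through $\zeta$ is the quotient
by $H$ of the nilpotent cone of $\fh$, and $\dim\cM=\dim\fh\git H$. Now apply (F).
\end{proof}

\section{Deformations of a minimally unstable bundle}

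\subsection{The cohomology space}\label{setup}

Let $\alpha\in\Delta$, and write $P=P^\alpha=LU$, $P_-=P^\alpha_-=LU_-$ and
$\varpi=\varpi_\alpha^\vee$. Let $\eta$ be a semistable $L$-bundle such that
$\eta\times_LG$ has type $c$. Assume that $\eta$ has negative degree, which means
that its slope $\mu$ is a negative multiple of $\varpi$. Then $\eta\times_LP_-$ is
the Harder-Narasimhan reduction of $\eta\times_LG$.

Grade the Lie algebra of $U$ as $\fu=\bigoplus_{k\ge1}\fu^k$, where $\fu^k$ is the
sum of the root spaces with $\beta(\varpi)=k$. Identify the connected center of
$L$ with $\Cee^*$ so that it acts on $\fu^k$ with weight a fixed positive multiple
of $k$. By (C), $\fu^k(\eta)$ is semistable of slope $k\alpha(\mu)<0$. Hence
\begin{equation}\label{RR}
H^0(E;\fu^k(\eta))=0,\qquad
h^1(E;\fu^k(\eta))=\sum_{\beta(\varpi)=k}|\beta(\mu)|.
\end{equation}

The set $H^1(E;U(\eta))$ classifies $P$-bundles $\xi$ together with an isomorphism
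$\xi/U\cong\eta$, and $\Aut\eta$ acts on it by changing the isomorphism. Cover $E$
by affine open sets $E_1$, $E_2$ with intersection $E_{12}$. By \eqref{RR} we can
choose subspaces $Z^k\cong H^1(E;\fu^k(\eta))$ with
\begin{equation}\label{cech}
\Gamma(E_{12};\fu^k(\eta))=
\Gamma(E_1;\fu^k(\eta))\oplus Z^k\oplus\Gamma(E_2;\fu^k(\eta)).
\end{equation}
Put $Z=\bigoplus_kZ^k$, $Z^*=Z-\{0\}$ and $n=\dim Z$. By (B) and \eqref{RR}, $n$
is the codimension of the stratum of $\mu$.

\begin{lemma}\label{slice}
Sending $z$ to the cocycle $\exp z$ identifies $Z$ with $H^1(E;U(\eta))$. This
identification is $\Cee^*$-equivariant and holds in families.
\end{lemma}

\begin{proof}
Let $R$ be a $\Cee$-algebra. As $U(\eta)$ is an iterated extension of vector
bundles, its torsors over the affine schemes $E_i\times\Spec R$ are trivial. So it
suffices to write each section of $U(\eta)$ over $E_{12}\times\Spec R$ uniquely as
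$\exp(a)\exp(z)\exp(b)$, where $z\in Z\otimes R$ and $a$, $b$ are sections of
$\fu(\eta)$ over $E_1\times\Spec R$, $E_2\times\Spec R$. The degree $k$ part of
the logarithm of this product is $a_k+z_k+b_k$ plus a Lie polynomial in the parts
of lower degree. Thus \eqref{cech} gives a unique solution, by induction on $k$.
Equivariance holds because $\exp$ commutes with conjugation.
\end{proof}

Thus $\WP(\eta)=Z^*/\Cee^*$ is the weighted projective space in which the weight
$k$ occurs $\dim Z^k$ times. Let $\xi_z$ be the $P$-bundle defined by $z$, and let
$f\colon Z\to\cB$ be the morphism $z\mapsto\xi_z\times_PG$. The family is trivial
along the $\Cee^*$-action, and $f(0)=\eta\times_LG$.

\subsection{Stability of the Levi bundle}

\begin{defn}\label{mindef}
An unstable bundle in $\cB$ is {\sl minimally unstable\/} if it has a neighborhood
in which all unstable bundles have the same Atiyah-Bott point. The $L$-bundle
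$\eta$ is called minimally unstable if $\eta\times_LG$ is.
\end{defn}

By (B), this holds whenever $\mu$ is minimal among the nonzero Atiyah-Bott points
of bundles of type $c$. So the definition includes all the bundles attached to
$c$-special roots in \cite{FM2}; see also Remark~\ref{special}.

\begin{lemma}\label{stable}
Let $\xi$ be a minimally unstable $G$-bundle. Then its Harder-Narasimhan parabolic
is maximal, the corresponding Levi bundle $\eta$ is stable, and
$\xi\cong\eta\times_LG$.
\end{lemma}

\begin{proof}
Let $\mu$ be the Atiyah-Bott point of $\xi$. We claim that if $\xi$ has a
reduction of slope $\mu$ to a parabolic subgroup $Q\supseteq B_-$, then $Q$ is
maximal. Let $\beta$ be any simple root with $Q\subseteq P^\beta_-$. The point
$\mu$ is antidominant and nonzero, and the inverse Cartan matrix has strictly
positive entries, so $\varpi_\beta(\mu)<0$. Hence the slope $\mu_\beta$ of the
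induced $P^\beta_-$-bundle is a negative multiple of $\varpi_\beta^\vee$. By (A)
and the density of semistable $L^\beta$-bundles, this $P^\beta_-$-bundle has
arbitrarily small deformations with semistable Levi bundle. These give $G$-bundles
near $\xi$ with Atiyah-Bott point $\mu_\beta$. Thus $\mu=\mu_\beta$. This
determines $\beta$, and proves the claim.

In particular the Harder-Narasimhan parabolic is some $P_-=P^\alpha_-$. If $\eta$
were semistable but not stable, it would have a reduction of slope $\mu$ to a
proper parabolic subgroup of $L$ containing $B_-\cap L$. Then $\xi$ would have a
reduction of slope $\mu$ to the preimage of that subgroup in $P_-$, against the
claim. Finally, the graded pieces of $U_-(\eta)$ are dual to the $\fu^k(\eta)$, so
they have no $H^1$ by \eqref{RR}. Hence $\eta\times_LP_-$ is the only
$P_-$-bundle lifting $\eta$.
\end{proof}

\subsection{The Kodaira-Spencer map}

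{\bf From now on, $\eta$ is minimally unstable unless we say otherwise.}

\begin{proposition}\label{KS}
The map $f$ restricts to a smooth morphism $Z^*\to\cB^{ss}$.
\end{proposition}

\begin{proof}
Let $z\ne0$. The homomorphism $\Aut_P\xi_z\to\Aut\eta$ has finite kernel, because
$\fu(\xi_z)$ is filtered with quotients $\fu^k(\eta)$ and so has no sections. Its
image fixes $z$. By Lemma~\ref{stable} and (C), $\Cee^*$ has finite index in
$\Aut\eta$, and it acts on $Z^*$ with finite stabilizers. So $\Aut_P\xi_z$ is
finite, that is, $H^0(E;\fp(\xi_z))=0$.

By Lemma~\ref{slice}, the tangent space to $Z$ at $z$ is the space
$H^1(E;\fu(\xi_z))$ of first order deformations of the lifting $\xi_z$, and the
Kodaira-Spencer map is the natural map $H^1(E;\fu(\xi_z))\to H^1(E;\fg(\xi_z))$.
Since $\fu^\perp=\fp$ under the Killing form, its Serre dual is
$$H^0(E;\fg(\xi_z))\to H^0(E;(\fg/\fp)(\xi_z)),$$
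whose kernel is $H^0(E;\fp(\xi_z))=0$. So the Kodaira-Spencer map is surjective,
and $f$ is smooth at $z$.

This map kills the tangent line to the orbit $\Cee^*z$, so
$h^1(E;\fg(\xi_z))\le n-1$. On the other hand, if a bundle has Atiyah-Bott point
$\mu$, its adjoint bundle has a quotient of degree $-n$, associated to
$\fg/\fp_-$, and therefore has $h^1\ge n$. Thus the Atiyah-Bott point of $f(z)$ is
not $\mu$. But $f(z)\cong f(t\cdot z)$, and $t\cdot z\to0$ as $t\to0$, so $f(z)$
lies in every neighborhood of $f(0)$. Hence $f(z)$ is semistable.
\end{proof}

\subsection{Finiteness}

The $\Cee^*$-invariant morphism $\chi\circ f\colon Z^*\to\cM$ now induces
$\Psi\colon\WP(\eta)\to\cM$.

\begin{proposition}\label{finite}
The morphism $\Psi$ is finite and surjective. In particular, $n=\dim\cM+1$.
\end{proposition}

\begin{proof}
As $f(Z^*)$ is open in the irreducible stack $\cB^{ss}$, the map $\Psi$ is
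dominant. It is proper, and so it is surjective.

Let $\zeta$ be a flat bundle of type $c$. Its holonomy is abelian and unitary, so
$\fg(\zeta)$ is a sum of line bundles of degree zero. Choose a line bundle
$\lambda$ of degree zero with $H^0(E;\fg(\zeta)\otimes\lambda)=0$, and put
$$\Theta=\{z\in Z: H^0(E;\fg(\xi_z)\otimes\lambda)\ne0\}.$$
The Euler characteristic is zero, so $\Theta$ is locally the zero set of one
function, a determinant. It contains $0$, because $\fg(\xi_0)$ has the summand
$\fu_-(\eta)$ of positive degree. Let $F\subseteq Z$ be the affine cone over
$\Psi^{-1}(\chi(\zeta))$. The bundles at the nonzero points of $F$ specialize to
$\zeta$, so $F\cap\Theta=\{0\}$ by semicontinuity. Every component of $F$ passes
through $0$, and hence $\dim F\le1$. Thus the proper map $\Psi$ has finite fibers.
\end{proof}

\begin{corollary}\label{codim}
Minimally unstable bundles of type $c$ exist, and every irreducible component of
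$\cB-\cB^{ss}$ has codimension $\dim\cM+1$.
\end{corollary}

\begin{proof}
A $T$-bundle whose slope is a nonzero element of $X$ in the class $c$ gives a
point of $\cB-\cB^{ss}$. Near a general point $\xi$ of any component, the unstable
locus consists of a single stratum. So $\xi$ is minimally unstable, and by
Lemma~\ref{stable} it is of the form considered in \S\ref{setup}. By
Proposition~\ref{finite} its stratum has codimension $\dim\cM+1$.
\end{proof}

\begin{remark}\label{special}
Conversely, any $\eta$ as in \S\ref{setup} with $n=\dim\cM+1$ is minimally
unstable, since the codimension of a stratum increases strictly with its
Atiyah-Bott point. For example, let $G$ be simply connected of rank $r$, so that
$\dim\cM=r$ by Lemma~\ref{fibers}, and let $\eta$ have degree $-1$. Then
$n=2-2\rho_L(\alpha^\vee)$, where $2\rho_L$ is the sum of the positive roots of
$L$. Suppose that $\alpha$ is long and that each component of the diagram of $L$
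is of type $A$ and is joined to $\alpha$ at an end. A component of type $A_j$
contributes $-j$ to $2\rho_L(\alpha^\vee)$, so $n=r+1$. Thus
Definition~\ref{mindef} also covers the special roots as they are described by
diagrams in \cite[\S3.1]{FM2}.
\end{remark}

\section{Proof of the main theorem}

\subsection{Covers of the moduli stack}

The next lemma is the only place where we need $c$ to generate $\pi_1(G)$.

\begin{lemma}\label{cover}
Let $\cY\to\cB$ be a finite \'etale cover. Suppose that, for some flat bundle
$\zeta$, the group $\Aut\zeta$ acts trivially on the fiber over $\zeta$. Then the
cover is trivial.
\end{lemma}

\begin{proof}
Let $\cA$ be the complex affine space of $(0,1)$-connections on the $C^\infty$
bundle underlying $\zeta$, and let $\cG$ be the group of $C^\infty$ automorphisms
of that bundle. Every point of $\cB$ comes from some $a\in\cA$, and the
isomorphisms from $a$ to $a'$ are the $g\in\cG$ with $ga=a'$.

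A finite-dimensional affine subspace $S\subseteq\cA$ parametrizes a holomorphic
family of bundles. The pullback of $\cY$ to $S$ is trivial, as $S$ is simply
connected. Any two such subspaces lie in a third, so the fibers $\cY_a$, for
$a\in\cA$, are consistently identified with one finite set $I$. An element
$g\in\cG$ identifies the families over $S$ and $gS$. Hence the bijection
$\cY_a\to\cY_{ga}$ which it induces is a permutation of $I$ independent of $a$.
This defines an action of $\cG$ on $I$. We show that the action is trivial.

Write $E=\Cee/(\Zee\omega_1+\Zee\omega_2)$, and let $x,y\in\widetilde G$ lift the
holonomies of $\zeta$ along $\omega_1,\omega_2$, so that $xyx^{-1}y^{-1}=c$. An
element $g\in\cG$ is a smooth map $\Cee\to G$, equivariant for conjugation by the
holonomy. A lift $\tilde g\colon\Cee\to\widetilde G$ satisfies
$$\tilde g(u+\omega_1)=\delta_1\,x\tilde g(u)x^{-1},\qquad
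\tilde g(u+\omega_2)=\delta_2\,y\tilde g(u)y^{-1},$$
and $\delta(g)=(\delta_1,\delta_2)$ defines a homomorphism
$\delta\colon\cG\to\pi_1(G)^2$. The constant maps $x$ and $y$ define elements of
$\Aut\zeta$, with $\delta$ equal to $(1,c)$ and $(c^{-1},1)$. These generate
$\pi_1(G)^2$, so it remains to treat $g$ with $\delta(g)=1$.

For such a $g$, the lift $\tilde g$ is a section of a bundle of groups over the
surface $E$ with fiber $\widetilde G$. Since $\pi_i(\widetilde G)=0$ for $i\le2$,
it is homotopic to the identity section. Subdividing a smooth homotopy writes $g$
as a product of elements uniformly close to the identity, hence as a product of
exponentials of sections of $\fg(\zeta)$. An exponential has roots of every order
in $\cG$, so it acts trivially on the finite set $I$.

Thus each point of $\cY$ has a well-defined label in $I$. Each $a\in\cA$ lies in a
subspace $S$ whose Kodaira-Spencer map is surjective at $a$, so the label is
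locally constant on $\cY$. The labels divide $\cY$ into copies of $\cB$.
\end{proof}

\subsection{The degree of $\Psi$}

\begin{theorem}\label{iso}
The morphism $\Psi\colon\WP(\eta)\to\cM$ is an isomorphism.
\end{theorem}

\begin{proof}
If $\cM$ is a point, so is $\WP(\eta)$, by Proposition~\ref{finite}. Assume that
$\dim\cM\ge1$. Let $\cM^0\subseteq\cM$ be a dense open set over which $\Psi$ is
\'etale, and put
$$\cB^0=\chi^{-1}(\cM^0),\qquad \cY^0=\cB^0\times_{\cM}\WP(\eta).$$
We claim that the finite \'etale cover $\cY^0\to\cB^0$ is unramified along every
prime divisor $\cD\subseteq\cB-\cB^0$.

By Corollary~\ref{codim}, $\cD$ meets $\cB^{ss}$, and we replace it by this
intersection. Let $D\subseteq\cM-\cM^0$ be the closure of $\chi(\cD)$. By
Lemma~\ref{fibers}, all fibers of $\chi$ have dimension $\dim\cB-\dim\cM$. Hence
$D$ is a divisor, and the general fiber of $\cD\to D$ also has this dimension. As
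the fibers of $\chi$ are irreducible, it is a whole fiber of $\chi$. After
shrinking $\cM$ around the generic point of $D$, we may therefore assume that
$\chi^{-1}(D)=\cD$ as sets and that $D$ is the divisor of a function $t$. Then the
divisor of $\chi^*t$ is $m\cD$ for some $m\ge1$.

Since $f$ is smooth on $Z^*$, the divisor $f^*\cD$ is reduced. So the pullback of
$t$ to $Z^*$ vanishes to order exactly $m$ along each component of its zero set.
Let $D'\subseteq\WP(\eta)$ be any prime divisor over $D$, with ramification index
$e$. Then $\Psi^*t$ vanishes to order $e$ along $D'$, and hence its pullback
vanishes along the cone over $D'$ to an order divisible by $e$. Thus $e$ divides
$m$.

Now Abhyankar's lemma applies. Explicitly, \'etale locally at the generic point
of $D$, the map $\Psi$ is a disjoint union of covers $s^e=t$, each with $e\mid m$.
\'Etale locally at the generic point of $\cD$, on a smooth chart, $\chi^*t$ is an
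$m^{\rm th}$ power. So all of these covers split there over $t\ne0$, which proves
the claim.

By (G), $\cY^0$ extends to a finite \'etale cover of $\cB$. Take a flat bundle
$\zeta$ in $\cB^0$. Since $\cY^0$ is pulled back from the variety $\cM^0$, the
group $\Aut\zeta$ acts trivially on the fiber over $\zeta$. By Lemma~\ref{cover}
the cover is trivial. A section of it gives a morphism $\cB^0\to\WP(\eta)$ over
$\cM$, which by (D) descends to a section of $\Psi$ over $\cM^0$. As $\WP(\eta)$
is irreducible, the finite morphism $\Psi$ is birational. As $\cM$ is normal,
$\Psi$ is an isomorphism.
\end{proof}

Together with Proposition~\ref{KS}, this proves the theorem of the introduction.

\section{The weights}

\subsection{The dimension of the moduli space}

The hyperplanes $\{\beta=j\}$, with $\beta$ a root and $j\in\Zee$, cut $V$ into
alcoves, on which $\Lambda\rtimes W$ acts simply transitively \cite{Bou}. Fix an
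alcove $A$. Let $a_j$, $j\in\widetilde\Delta$, be the affine roots which define
its walls and are positive on $A$. Let $\alpha_j$ be their linear parts and $s_j$
the reflections in the walls. The coroots $\alpha_j^\vee$ span $V$, subject to the
single relation $\sum_jg_j\alpha_j^\vee=0$, where the $g_j$ are the coroot
integers.

There is a unique $\sigma\in X\rtimes W$ which has class $c$ in $X/\Lambda$ and
preserves $A$. It permutes $\widetilde\Delta$, and its linear part $w_c$ permutes
the $\alpha_j^\vee$ in the same way. This is the action of $c$ on the extended
Dynkin diagram; it does not depend on the choice of $A$. Let $r_c+1$ be the number
of orbits $o$, put $g_o=\sum_{j\in o}g_j$, and let $e_o$ be the common image in
$V/(1-w_c)V$ of the $\alpha_j^\vee$ with $j\in o$. Then
\begin{equation}\label{coinv}
V/(1-w_c)V=\Big(\bigoplus_o\Ar e_o\Big)\Big/\Ar\sum_og_oe_o.
\end{equation}

\begin{lemma}\label{dim}
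$\dim\cM=r_c$.
\end{lemma}

\begin{proof}
The barycenter $b$ of $A$ is fixed by $\sigma$, so $b-w_cb$ is an element of $X$
of class $c$. In the compact form of $\widetilde G$, let
$x=\exp(2\pi\sqrt{-1}\,b)$ and let $y$ represent $w_c$. Then $xyx^{-1}y^{-1}=c$,
so $(x,y)$ defines a flat bundle $\zeta$ of type $c$. No root is integral on $b$,
so the Lie algebra of $\Aut\zeta$ is $V^{w_c}\otimes\Cee$. This is abelian, and
has dimension $r_c$ by \eqref{coinv}. Apply Lemma~\ref{fibers}.
\end{proof}

\subsection{Walls crossed by a segment}

\begin{proposition}\label{weights}
The integers $k$, each taken $\dim Z^k$ times, are the integers $g_o/n_0$.
\end{proposition}

\begin{proof}
Define the {\sl level\/} of the hyperplane $\{\beta=j\}$ to be $|\beta(\varpi)|$.
The hyperplanes of level zero are those of $L$. Let $C$ be a component of their
complement. In the decomposition $V=\varpi^\perp\times\Ar\varpi$ we have
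$C=C_0\times\Ar\varpi$, with $C_0$ bounded and convex. Represent the topological
type of $\eta$ by $\gamma\in X$. Then $\gamma$ has class $c$, and its projection
to $\Ar\varpi$ is $\mu$. Composing translation by $\gamma$ with an element of the
affine Weyl group of $L$, we obtain $w\in X\rtimes W$ of class $c$ with $wC=C$.
Its linear part fixes $\varpi$, so $w$ preserves levels. It acts as translation by
$\mu$ on the line $\{p_0\}\times\Ar\varpi$, where $p_0$ is the barycenter of
$C_0$.

This line misses the hyperplanes of level zero and is transverse to all the
others. Choose a point $p$ on it which lies on no hyperplane, and take $A$ to be
the alcove containing $p$. The hyperplanes separating $A$ from $wA$ are those
meeting the segment $[p,p+\mu]$. Suppose that $d_k$ of them have level $k$.
Applying powers of $w$, we see that $Nd_k$ hyperplanes of level $k$ meet
$[p,p+N\mu]$, for each positive integer $N$. If $N\mu\in X$, this number is also
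$\sum_{\beta(\varpi)=k}N|\beta(\mu)|$. So $d_k=\dim Z^k$, by \eqref{RR}.

In all, $n$ hyperplanes separate $A$ from $wA$. Hence there is a reduced
expression $w=s_{j_1}\cdots s_{j_n}\sigma$, and the separating hyperplanes are
defined by the affine roots $s_{j_1}\cdots s_{j_{i-1}}a_{j_i}$, $1\le i\le n$.
These are positive at $p$ and negative at $p+\mu$, so their linear parts are
positive on $\varpi$. Letting the $s_j$ act through their linear parts, we find
that the levels are
$$k_i=\alpha_{j_i}(v_{i-1})>0,\qquad\text{where }
v_i=s_{j_i}\cdots s_{j_1}\varpi.$$
These $k_i$ are the integers to be determined.

We have $v_{i-1}-v_i=k_i\alpha_{j_i}^\vee$. Also $v_0=\varpi$, and
$v_n=w_c\varpi$ because the linear part of $w$ fixes $\varpi$. Summing over $i$
gives
$$\sum_{i=1}^nk_i\alpha_{j_i}^\vee=(1-w_c)\varpi.$$
By \eqref{coinv} there is a real number $\kappa$ such that
$\sum_{j_i\in o}k_i=\kappa g_o$ for every orbit $o$. The $k_i$ are positive, so
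$\kappa>0$ and every orbit contains some $j_i$. But $n=r_c+1$, by
Proposition~\ref{finite} and Lemma~\ref{dim}. So each orbit contains $j_i$ for
exactly one $i$, and the $k_i$ are the numbers $\kappa g_o$. Finally $Z^1\ne0$ by
\eqref{RR}, so the $k_i$ have greatest common divisor $1$, and $\kappa=1/n_0$.
\end{proof}

A minimally unstable $\eta$ exists by Corollary~\ref{codim}. The corollary of the
introduction therefore follows from Theorem~\ref{iso} and
Proposition~\ref{weights}.

\end{document}
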